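\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumptionA}{Assumption $\mathfrak A$}
\setlist[enumerate]{label=\textup{\roman*)}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hp}{\mathcal H^{+}}
\newcommand{\Ho}{\mathcal H^{+}\setminus\{0\}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\sP}{\mathsf P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\,\mathrm d}
\newcommand{\E}{\mathrm e}
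\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Sharp ergodicity of operator-valued affine processes]{Sharp ergodicity criteria and optimal Wasserstein rates for affine processes on positive Hilbert--Schmidt operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the pure-jump affine processes on the cone of positive Hilbert--Schmidt operators that have an invariant probability measure. No moment condition is imposed on the large state-independent jumps, and only a first moment on the large state-dependent ones. For subcritical processes the criterion reduces to a logarithmic moment, and this reduction characterizes subcriticality. For every $p\in(0,\infty)$ we give a necessary and sufficient condition for convergence in the Wasserstein space of order $p$, together with the optimal exponential rate. This sharpens a theorem of Friesen and Karbach, which treats subcritical processes with second moments and $p\in[1,2]$.
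\end{abstract}
\maketitle

\section{Introduction}

Let $H$ be a real separable Hilbert space with $\dim H\ge2$. We write $\cH$ for the self-adjoint Hilbert--Schmidt operators on $H$, with inner product $\ip xy=\Tr(xy)$, and $\Hp$ for the cone of positive ones. A Markov process on $\Hp$ with transition kernels $p_t(x,\cdot)$ is \emph{affine} if
\begin{equation}\label{eq:affine}
\int_{\Hp}\E^{-\ip yu}\,p_t(x,\mathrm dy)=\E^{-\phi(t,u)-\ip x{\psi(t,u)}},\qquad t\ge0,\ x,u\in\Hp,
\end{equation}
for suitable functions $\phi$ and $\psi$. The matrix case goes back to \cite{CFMT11}. In infinite dimensions, Cox, Karbach and Khedher \cite{CKK22} constructed pure-jump processes of this kind with finite second moments, and used them in \cite{CKK22b} as covariance processes of stochastic volatility models. Their jumps are governed by a measure $m(\mathrm d\xi)+M(x,\mathrm d\xi)$, where $M$ is linear in the current state $x$. To run such a model in a stationary regime, one has to know when an invariant measure exists and how fast it is approached.

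\subsection{Contribution and related literature}

Call the process \emph{subcritical} if the linear semigroup that propagates its mean decays like $\E^{-\delta t}$ for some $\delta>0$. Friesen and Karbach \cite{FK24} showed that a subcritical process with finite second moments has a unique invariant measure $\pi$, and that $W_p(p_t(x,\cdot),\pi)=O(\E^{-\delta t/2})$ for $p\in[1,2]$. To our knowledge this is the best result available for state-dependent jumps on $\Hp$ in infinite dimensions. We determine which of its hypotheses are needed and what the best rate is. The following is a short version of Theorems \ref{thm:log}, \ref{thm:W} and \ref{thm:nec}.

\begin{theorem*}
Consider the affine processes of Section~\ref{sec:prel}, which include those of \cite{CKK22,FK24}.
\begin{enumerate}
\item A subcritical process has an invariant probability measure $\pi$ if and only if $\int_{\norm\xi>1}\log\norm\xi\,m(\mathrm d\xi)<\infty$. In that case $p_t(x,\cdot)$ converges weakly to $\pi$ for every $x$.
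\item For $p\in(0,\infty)$, this convergence takes place in the Wasserstein space of order $p$, for every $x$, if and only if the large jumps have $p$-th moments. If the small state-dependent jumps have a moment of order $\alpha\in[1,2]$, the exponential rate is at least $\delta/\max(p,\alpha)$. This exponent is optimal for all $p$, $\alpha$ and $\delta$.
\item The equivalence in \textup{i)} fails, for some constant drift and some $m$, whenever the linear part is not subcritical. If moreover $M$ has second moments, then for a generic constant drift there is no invariant probability measure at all.
\end{enumerate}
\end{theorem*}

Behind these statements is Theorem~\ref{thm:crit}, a necessary and sufficient condition for the existence of an invariant measure that holds for all parameters, subcritical or not.

On the half-line, which we exclude, the finiteness of $\lim_{t\to\infty}\phi(t,u)$ is such a condition \cite{Pin72,KRM12}. On $\Hp$ this test is not sufficient (Example~\ref{ex:OU}). For Ornstein--Uhlenbeck processes in Hilbert spaces, where $M=0$, criteria are due to Chojnowska-Michalik \cite{CM87}. For matrices, Friesen, Jin, Kremer and R\"udiger \cite{FJKR20} proved that the logarithmic moment is sufficient, and in the pure-jump case they obtained the rate $\delta$ in $W_1$ with a dimension-dependent constant. They proved necessity of the logarithmic moment for pure-jump processes whose linear drift becomes a positive map after adding a multiple of the identity \cite[Proposition 2.6]{FJKR20}. Part i) removes this restriction. Part ii) shows that the drop from $\delta$ to $\delta/2$ between \cite{FJKR20} and \cite{FK24} really occurs, even in $W_1$. Its cause is that small jumps can have infinite variation in infinite dimensions, a phenomenon exhibited in \cite{Kar23}.

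Several of our tools are borrowed. The splitting of $p_t(x,\cdot)$ into a branching part and an immigration part, and the resulting coupling, are used in \cite{FJKR20,Li21,FK24}. We build the branching part generation by generation, in the spirit of Hawkes and Oakes \cite{HO74}. This requires an infinite-dimensional version of Mayerhofer's finite variation theorem \cite{May12}, which we prove in Appendix~\ref{app:B}. Poisson sums in cones are studied in greater generality in \cite{PR07}. Tightness comes from monotone convergence in $\Hp$, so generalized Feller semigroups are not needed.

\subsection{Layout of the article}
Section~\ref{sec:prel} introduces the processes and Section~\ref{sec:main} states the results. Section~\ref{sec:ex} contains examples, among them those which establish optimality. The proofs are in Section~\ref{sec:proofs}. Appendix~\ref{app:A} collects facts on Poisson sums and positive semigroups, and Appendix~\ref{app:B} compares our parameters with those of \cite{CKK22}.

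\section{Preliminaries: Affine processes on \texorpdfstring{$\Hp$}{the positive cone}}\label{sec:prel}

We write $x\le y$ if $y-x\in\Hp$, and call a linear map on $\cH$ \emph{positive} if it preserves $\Hp$. For a bounded operator $L$ on $\cH$, the spectral bound $s(L)=\sup\{\Re\lambda:\lambda\in\sigma(L)\}$ equals the growth bound of $\E^{tL}$, see \cite{EN00}. The letter $C$ denotes positive constants that may change from line to line. The cone $\Hp$ is self-dual, and $x=x^+-x^-$ with $\ip{x^+}{x^-}=0$ for every $x\in\cH$. We use the following standard consequences.

\begin{enumerate}[label=(C\arabic*)]
\item For $x,y\in\Hp$ we have $\norm{x+y}^2\ge\norm x^2+\norm y^2$. Hence the norm is monotone on $\Hp$, and bounded monotone sequences in $\Hp$ converge in norm. By uniform boundedness, $(x_n)$ is bounded if $\ip{x_n}u$ is bounded for every $u\in\Hp$.
\item Positive linear maps are bounded. Every additive, positively homogeneous map $\Hp\to[0,\infty)$ equals $\ip\cdot v$ for some $v\in\Hp$.
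\item Order intervals $\{x:0\le x\le v\}$ are compact. Indeed, H\"older's inequality for Schatten norms gives $\norm{x(I-\sP)}^2\le\norm v\,\norm{(I-\sP)v(I-\sP)}$ for every orthogonal projection $\sP$.
\item The functions $\E^{-\ip\cdot u}$, $u\in\Hp$, form a multiplicative class generating the Borel $\sigma$-algebra of $\Hp$. Hence Laplace transforms determine probability measures, and a family of probability measures with measurable Laplace transforms is a kernel.
\end{enumerate}

\subsection{Parameters and moment conditions}

We call a measure $\Lambda$ on $\Ho$ a \emph{cone L\'evy measure} if
\[
\int(1\wedge\norm\xi^2)\,\Lambda(\mathrm d\xi)<\infty\quad\text{and}\quad\int_{\norm\xi\le1}\ip\xi u\,\Lambda(\mathrm d\xi)<\infty\quad\text{for all }u\in\Hp.
\]
By (C2), the second integral equals $\ip{I_\Lambda}u$ for some $I_\Lambda\in\Hp$.

\begin{definition}\label{def:par}
A \emph{parameter set} $(c,A,m,M)$ consists of
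\begin{enumerate}
\item a constant drift $c\in\Hp$;
\item a bounded operator $A$ on $\cH$ such that $T_t:=\E^{tA}$ is positive for all $t\ge0$;
\item a cone L\'evy measure $m$;
\item cone L\'evy measures $M(x,\cdot)$, additive and positively homogeneous in $x\in\Hp$, such that $\int_{\norm\xi>1}\norm\xi\,M(x,\mathrm d\xi)<\infty$.
\end{enumerate}
\end{definition}

If $g\ge0$ is integrable for every $M(x,\cdot)$, then by (C2) there is $M[g]\in\Hp$ with $\int g(\xi)M(x,\mathrm d\xi)=\ip x{M[g]}$. By (C1), $g_n\downarrow0$ implies $\norm{M[g_n]}\to0$. Define a positive operator $N$ by $N^*u=M[\ip\cdot u]$ for $u\in\Hp$, and put
\[
L:=A+N,\qquad S_t:=\E^{tL}.
\]
By the Dyson--Phillips series, $S_t-T_t$ is positive. For $u\in\Hp$ let
\begin{gather*}
F(u):=\ip cu+\int(1-\E^{-\ip\xi u})\,m(\mathrm d\xi),\\
\Gamma(u):=M[1-\E^{-\ip\cdot u}],\qquad R(u):=A^*u+\Gamma(u).
\end{gather*}
The \emph{generalized Riccati equations} are
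\begin{equation}\label{eq:ric}
\partial_t\psi(t,u)=R(\psi(t,u)),\quad\psi(0,u)=u,\qquad\phi(t,u)=\int_0^tF(\psi(s,u))\D s.
\end{equation}

\begin{proposition}\label{prop:exist}
For every parameter set, \eqref{eq:ric} has a unique global solution with $\psi(t,u)\in\Hp$, and there is a unique Markov transition function $(p_t(x,\cdot))_{t\ge0}$ on $\Hp$ satisfying \eqref{eq:affine}.
\end{proposition}

We write $q_t(x,\cdot)$ for the kernels of the \emph{branching part} $(0,A,0,M)$, and $\rho_t:=p_t(0,\cdot)$. By \eqref{eq:affine},
\begin{equation}\label{eq:conv}
p_t(x,\cdot)=\rho_t*q_t(x,\cdot).
\end{equation}

The \emph{admissible} parameters $(b,B,m,\mu)$ of \cite{CKK22,FK24} are as follows. The measure $m$ is a cone L\'evy measure with finite second moment, $b-I_m\in\Hp$, and $\mu$ is an $\Hp$-valued measure on $\Ho$. With $M(x,\mathrm d\xi):=\norm\xi^{-2}\ip x{\mu(\mathrm d\xi)}$, the bounded operator $B$ satisfies
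\begin{equation}\label{eq:adm}
\beta(x,u):=\int_{\norm\xi\le1}\ip\xi u\,M(x,\mathrm d\xi)\le\ip{Bx}u\quad\text{for }x,u\in\Hp\text{ with }\ip xu=0.
\end{equation}
The Riccati equations there are written with compensated small jumps.

\begin{proposition}\label{prop:embed}
If $(b,B,m,\mu)$ is admissible, then $\beta(x,u)<\infty$ for all $x,u\in\Hp$. Setting $c=b-I_m$ and $\ip{Ax}u=\ip{Bx}u-\beta(x,u)$ gives a parameter set with the same $F$, $R$ and transition kernels, and $L^*$ is the effective drift $\hat B$ of \cite{FK24}. Every parameter set for which $m$ and all $M(x,\cdot)$ have finite second moments arises in this way.
\end{proposition}

\section{Main results}\label{sec:main}

Invariant measures are always probability measures, and $\Rightarrow$ denotes weak convergence with respect to the norm topology. Put
\[
\Phi(u):=\int_0^\infty F(\psi(s,u))\D s,\qquad h_t(x):=\int(1\wedge\norm y^2)\,q_t(x,\mathrm dy).
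\]

\begin{theorem}\label{thm:crit}
Let $(c,A,m,M)$ be any parameter set.
\begin{enumerate}
\item An invariant measure exists if and only if
\begin{gather}
\Phi(u)<\infty\quad\text{for all }u\in\Hp,\tag{P}\label{P}\\
\int_0^\infty\!\!\int h_s(\xi)\,\tilde m(\mathrm d\xi)\D s<\infty.\tag{T}\label{T}
\end{gather}
Here $\tilde m:=m+M(\bar c,\cdot)$, and $\bar c:=\int_0^\infty T_sc\D s$ converges under \eqref{P}.
\item In that case $\E^{-\Phi}$ is the Laplace transform of an invariant measure $\pi$. The invariant measures are exactly the convolutions $\pi*\nu$ with $\nu$ invariant for $(q_t)$. Moreover, $p_t(x,\cdot)\Rightarrow\pi$ if and only if $h_t(x)\to0$.
\item If an invariant measure exists, then
\begin{equation}\label{eq:log}
\int_{\norm\xi>1}\log\norm\xi\,m(\mathrm d\xi)<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

The criterion becomes explicit under the subcriticality condition of \cite{FK24}.

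\begin{assumptionA}
$s(L)<0$. We then fix $C_0,\delta>0$ with $\norm{S_t}\le C_0\E^{-\delta t}$ for all $t\ge0$. Any $\delta<-s(L)$ is possible.
\end{assumptionA}

\begin{theorem}\label{thm:log}
Under Assumption $\mathfrak A$, an invariant measure exists if and only if \eqref{eq:log} holds. It is then unique, its Laplace transform is $\E^{-\Phi}$, and $p_t(x,\cdot)\Rightarrow\pi$ for every $x\in\Hp$.
\end{theorem}

Since $\Hp$ is Polish, Kolmogorov's extension theorem gives the following.

\begin{corollary}
Under Assumption $\mathfrak A$, a stationary Markov process with kernels $(p_t)$ exists if and only if \eqref{eq:log} holds.
\end{corollary}

For $p\in(0,\infty)$ let $\cP_p$ be the set of laws on $\Hp$ with finite $p$-th moment. Let $W_p(\nu,\nu')$ be the infimum of $(\EE\norm{X-X'}^p)^{1/p}$ over all $X\sim\nu$ and $X'\sim\nu'$. Fix $\alpha\in[1,2]$ such that
\begin{equation}\label{eq:alpha}
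\int_{\norm\xi\le1}\norm\xi^\alpha\,M(x,\mathrm d\xi)<\infty\quad\text{for all }x\in\Hp.
\end{equation}
One can always take $\alpha=2$, and one can take $\alpha=1$ if $\dim H<\infty$. Set
\[
\gamma:=\max(p,\alpha),\qquad\theta(t):=\begin{cases}\E^{-\delta t/\gamma},&\gamma>1,\\(1+t)\E^{-\delta t},&\gamma=1.\end{cases}
\]

\begin{theorem}\label{thm:W}
Let Assumption $\mathfrak A$ hold and let $p\in(0,\infty)$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\int_{\norm\xi>1}\norm\xi^p\,(m(\mathrm d\xi)+M(x,\mathrm d\xi))<\infty$ for all $x\in\Hp$;
\item for some $t>0$, $p_t(x,\cdot)\in\cP_p$ for all $x\in\Hp$;
\item $\pi$ exists, $\pi$ and all $p_t(x,\cdot)$ lie in $\cP_p$, and $W_p(p_t(x,\cdot),\pi)\to0$ for all $x\in\Hp$.
\end{enumerate}
\item If these conditions hold, then
\begin{equation}\label{eq:rate}
W_p(p_t(x,\cdot),\pi)\le C(1+\norm x)\,\theta(t),\qquad t\ge0,\ x\in\Hp.
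\end{equation}
If $\alpha>\max(p,1)$, then $\theta(t)$ can be replaced by a function that is $o(\theta(t))$.
\item Let $\dim H=\infty$. For all $\alpha\in[1,2]$ and $\delta>0$ there are $x\in\Hp$ and a parameter set with $m=0$, injective $c$ and bounded jumps, satisfying \eqref{eq:alpha} and $\norm{S_t}\le2\E^{-\delta t}$, such that for every $p\in(0,\infty)$
\[
W_p(p_t(x,\cdot),\pi)\ge C_p\,t^{-3/p}\,\E^{-\delta t/\max(p,\alpha)},\qquad t\ge1,
\]
with $C_p>0$. For $p=\alpha=1$, the factor $1+t$ in \eqref{eq:rate} cannot be replaced by a smaller power of $1+t$.
\end{enumerate}
\end{theorem}

\begin{remark}
1) For every process covered by \cite{FK24} and every $p<2$, the bound $O(\E^{-\delta t/2})$ improves to $o(\E^{-\delta t/2})$. If \eqref{eq:alpha} holds with some $\alpha<2$, the exponent itself improves.

2) Part iii) concerns the class as a whole, and an individual process may converge faster. For instance, if $\dim H<\infty$ and $p=1$, the factor $1+t$ can be dropped \cite[Theorem 2.9]{FJKR20}. However, when first moments are finite, comparing means gives $W_1(p_t(x,\cdot),\rho_t)\ge\norm{S_tx}$. So for $p=\alpha=1$ the quantity $\sup_{\norm x\le1}W_1(p_t(x,\cdot),\pi)$ decays with exact exponent $s(L)$ for \emph{every} process satisfying (a).
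\end{remark}

The last theorem shows that Assumption $\mathfrak A$ cannot be weakened.

\begin{theorem}\label{thm:nec}
Fix $A$ and $M$ with $s(L)\ge0$.
\begin{enumerate}
\item There are $c\in\Hp$ and a finite measure $m$ satisfying \eqref{eq:log} for which no invariant measure exists.
\item Suppose that all $M(x,\cdot)$ have finite second moments. Then there is a set $\mathcal E$, meagre in $\Hp$, such that no invariant measure exists for any $c\notin\mathcal E$ and any $m$. If $\dim H<\infty$, then $\mathcal E$ consists of singular matrices.
\end{enumerate}
\end{theorem}

Thus, if $M$ has second moments and $c$ is generic, an invariant measure exists if and only if $s(L)<0$ and \eqref{eq:log} holds. In the remaining cases Theorem~\ref{thm:crit} still decides the question, but in terms of $\psi$ and $q_t$ rather than the parameters alone.

\section{Examples}\label{sec:ex}

\begin{example}[Ornstein--Uhlenbeck processes]\label{ex:OU}
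Let $(e_n)_{n\ge1}$ be an orthonormal basis of $H$ and $f_n=e_n\otimes e_n$. Take $M=0$ and $Ax=-\frac12(Dx+xD)$, where $De_n=n^{-2}e_n$. Then $s(L)=0$, $T_tf_n=\E^{-t/n^2}f_n$ and $\psi(t,u)=T_tu$.

For $c=0$ and $m=\sum_nn^{-3}\delta_{f_n}$ we have $\Phi(u)\le\sum_nn^{-1}\ip{f_n}u\le C\norm u$. The integral in \eqref{T} equals $\sum_n(2n)^{-1}=\infty$. So the Laplace transforms converge to a function that is continuous at $0$, and yet there is no invariant measure.

For $m=0$ and $c=\sum_nn^{-3}f_n$, the point mass at $\sum_nn^{-1}f_n$ is invariant. So the set $\mathcal E$ in Theorem~\ref{thm:nec} can contain injective operators.
\end{example}

\begin{example}[Critical processes with heavy tails]
If $\dim H<\infty$, then \eqref{P} implies \eqref{T}, because $1\wedge\norm y^2\le C(1-\E^{-\ip yI})$; see \eqref{eq:Phi} below. Let $f$ be a rank-one projection and $Ax=-x$. Let $M(x,\cdot)$ be the image of $\frac12\Tr(x)\,r^{-5/2}\one_{\{r>1\}}\D r$ under $r\mapsto rf$. Then $Lf=0$, so $s(L)\ge0$. Moreover $\psi(t,v_0I)=v(t)I$, where
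\[
v'=-\tfrac12\int_1^\infty(\E^{-rv}-1+rv)r^{-5/2}\D r\le-Cv^{3/2}\qquad\text{for }v\le v_0.
\]
Hence $v(t)=O(t^{-2})$, and for $m=0$ condition \eqref{P} holds for every $c$. So the second moment cannot be omitted from Theorem~\ref{thm:nec} ii).
\end{example}

\begin{example}[Proof of Theorem~\ref{thm:W} iii)]\label{ex:sharp}
For $i$ in a countably infinite index set, let $\lambda_i>0$, let $\eps_i,\eta_i\in(0,1]$, and let $n_i\ge(\lambda_i/\eta_i)^2$ be an integer. Let $(e_{i,j})_{0\le j\le n_i}$ be an orthonormal basis of $H$, and put $f_{i,j}=e_{i,j}\otimes e_{i,j}$ and $\sP_i=\sum_{j\ge1}f_{i,j}$. Define $De_{i,0}=\delta e_{i,0}$ and $De_{i,j}=(\delta+\eta_i)e_{i,j}$ for $j\ge1$. Take $m=0$ and
\[
Ax=-\tfrac12(Dx+xD),\qquad M(x,\cdot)=\sum_i\ip x{f_{i,0}}\frac{\lambda_i}{n_i}\sum_{j=1}^{n_i}\delta_{\eps_if_{i,j}}.
\]
If $\sum_i\lambda_i\eps_i^\alpha<\infty$, then \eqref{eq:alpha} holds. Since $\norm{\sP_i}=\sqrt{n_i}$, the operator $N$ is bounded, so this defines a parameter set for any $c$. Also
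\[
S_tx=T_tx+\E^{-\delta t}\sum_i\ip x{f_{i,0}}\frac{\lambda_i\eps_i(1-\E^{-\eta_it})}{n_i\eta_i}\sP_i,\qquad\norm{S_t}\le2\E^{-\delta t}.
\]
We use the following fact from \eqref{eq:conv} and Lemma~\ref{lem:constr}. One can realize $X_t\sim p_t(x,\cdot)$ so that $X_t\ge\sum T_{t-s}\xi$, where the sum runs over the atoms $(s,\xi)$, $s\le t$, of a Poisson random measure with intensity $M(T_sx,\mathrm d\xi)\D s$.

\emph{The exponent.} Let $i=(k,\sigma)\in\{1,2,\dots\}\times\{0,1\}$, and set
\[
\eps_i=\E^{-\sigma\delta k/\alpha},\quad\lambda_i=k^{-2}\E^{\sigma\delta k},\quad\eta_i=1,\quad x=\sum_ik^{-1}f_{i,0}.
\]
Put $a_i=k^{-3}\E^{(\sigma-1)\delta k-\delta}\le1$ and $r_i=\E^{-\delta-1}\eps_i$. For $t\in[k,k+1)$, the number of atoms of block $i$ with $s\in(t-1,t]$ is Poisson distributed with mean at least $a_i$. Therefore $\norm{\sP_iX_t\sP_i}\ge r_i$ with probability at least $a_i/2$, whatever $c$ is.

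Now take $c=\sum_ic_i\sum_{j\ge0}f_{i,j}$ with $c_i>0$. Since $\Phi(u)\le\int_0^\infty\ip{S_sc}u\D s$ by \eqref{eq:psi} below, we have
\[
\int\norm{\sP_iy\sP_i}\,\pi(\mathrm dy)\le\int\ip y{\sP_i}\,\pi(\mathrm dy)\le\int_0^\infty\ip{S_sc}{\sP_i}\D s=C_ic_i,
\]
where $C_i$ does not depend on $c$. Choose the $c_i$ so small that $c\in\cH$ and $C_ic_i\le a_ir_i/8$. Then $\pi(\norm{\sP_iy\sP_i}>r_i/2)\le a_i/4$. In every coupling of $p_t(x,\cdot)$ and $\pi$, the two variables are therefore at distance at least $r_i/2$ with probability at least $a_i/4$. This gives $W_p\ge\frac12r_i(a_i/4)^{1/p}$. The choice $\sigma=0$ yields the lower bound with $\E^{-\delta t/p}$, and $\sigma=1$ yields it with $\E^{-\delta t/\alpha}$.

\emph{The factor $1+t$.} Let $i=k\ge1$, $\eps_k=1$, $\lambda_k=k^{-2}$, $\eta_k=2^{-k}$, $c=0$ and $x=\sum_kk^{-1}f_{k,0}$. Then $\alpha=1$ is allowed and $\pi=\delta_0$. The expected total number of atoms is $\ell=\delta^{-1}\sum_kk^{-3}$. Restricting to the event that there is exactly one atom up to time $t\ge2$, and taking $k=\lceil\log_2t\rceil$, we obtain
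\[
W_1(p_t(x,\cdot),\pi)=\EE\norm{X_t}\ge\E^{-\ell}k^{-3}\int_0^t\E^{-\delta s}\E^{-(\delta+\eta_k)(t-s)}\D s\ge\frac{C\,t\,\E^{-\delta t}}{(\log t)^3}.
\]
\end{example}

\section{Proof of the main results}\label{sec:proofs}

We use the Novikov--Bichteler--Jacod inequalities \cite[Section 3]{MR14}. Let $\cN$ be an integer-valued random measure with time-continuous compensator $\hat\cN$, let $\tilde\cN=\cN-\hat\cN$, and let $g$ be predictable with values in $\cH$. Then
\begin{equation}\label{eq:BJ}
\EE\Big\|\int g\D\tilde\cN\Big\|^r\le C_r\begin{cases}\EE\int\norm g^r\D\hat\cN,&1\le r\le2,\\[2pt]\EE\big(\int\norm g^2\D\hat\cN\big)^{r/2}+\EE\int\norm g^r\D\hat\cN,&r\ge2.\end{cases}
\end{equation}

\subsection{The generalized Riccati equations}

The map $\Gamma$ is increasing and $0\le\Gamma(u)\le N^*u$. It is Lipschitz on $\Hp$, because $\pm(\Gamma(u)-\Gamma(v))\le N^*|u-v|$, and $\pm y\le z$ implies $\norm y\le\norm z$. Picard iteration in
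\begin{equation}\label{eq:mild}
\psi(t,u)=T_t^*u+\int_0^tT_{t-s}^*\Gamma(\psi(s,u))\D s
\end{equation}
therefore gives a unique global solution in $\Hp$, which is continuous and increasing in $u$. The function $F$ is finite and continuous. Uniqueness gives the flow identities
\begin{equation}\label{eq:flow}
\psi(t+s,u)=\psi(s,\psi(t,u)),\qquad\phi(t+s,u)=\phi(t,u)+\phi(s,\psi(t,u)).
\end{equation}
Suppose that $L'$ generates a positive semigroup and $R(\psi(s,u))\ge L'^*\psi(s,u)$ for all $s$. Then $s\mapsto\E^{(t-s)L'^*}\psi(s,u)$ is increasing, so $\psi(t,u)\ge\E^{tL'^*}u$. The same holds with the inequalities reversed. In particular,
\begin{equation}\label{eq:psi}
T_t^*u\le\psi(t,u)\le S_t^*u.
\end{equation}

\subsection{Construction of the transition kernels}

\begin{lemma}\label{lem:constr}
For every $x\in\Hp$ there are an $\Hp$-valued c\`adl\`ag process $Y$ and an integer-valued random measure $\cN$ with compensator $M(Y_{s-},\mathrm d\xi)\D s$ such that, for $u\in\Hp$,
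\begin{gather}
\EE\,\E^{-\ip{Y_t}u}=\E^{-\ip x{\psi(t,u)}},\qquad\EE\ip{Y_t}u=\ip{S_tx}u,\label{eq:Y1}\\
Y_t=S_tx+\int_0^t\!\!\int S_{t-s}\xi\,\tilde\cN(\mathrm ds,\mathrm d\xi).\label{eq:Y2}
\end{gather}
Moreover $Y_t\ge T_tx+Y_t^1$, where $Y_t^1=\int_0^t\!\int T_{t-s}\xi\,\cN^1(\mathrm ds,\mathrm d\xi)$ and $\cN^1$ is a Poisson random measure with intensity $M(T_sx,\mathrm d\xi)\D s$.
\end{lemma}

\begin{proof}
\emph{Step 1: generations.} Let $x_*\in\Hp$ be injective and put $\nu=M(x_*,\cdot)$. If a Borel set $\Delta$ is bounded away from $0$ and $\nu(\Delta)=0$, then $M[\one_\Delta]=0$. Hence $M(y,\cdot)\ll\nu$ for all $y$. As the Borel $\sigma$-algebra is countably generated, there is a jointly measurable density $\kappa(y,\xi)$.

Let $\Pi_1,\Pi_2,\dots$ be independent Poisson random measures with intensity $\mathrm ds\,\nu(\mathrm d\xi)\D r$ on $(0,\infty)\times(\Ho)\times(0,\infty)$. We work in their joint augmented filtration. Put $Y^0_t=T_tx$ and, recursively,
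\begin{gather*}
\cN^n(\mathrm ds,\mathrm d\xi)=\Pi_n\big(\mathrm ds,\mathrm d\xi,(0,\kappa(Y^{n-1}_{s-},\xi)]\big),\\
J_t^n=\int_0^t\!\!\int\xi\,\cN^n(\mathrm ds,\mathrm d\xi),\qquad Y^n_t=\int_0^t\!\!\int T_{t-s}\xi\,\cN^n(\mathrm ds,\mathrm d\xi).
\end{gather*}
Given $\Pi_1,\dots,\Pi_{n-1}$, the variable $J^n_t$ is a Poisson sum with the cone L\'evy measure $M(\int_0^tY^{n-1}_s\D s,\cdot)$. It converges by Lemma~\ref{lem:poisson}. The remainder after discarding the jumps of norm greater than $\eps$ is increasing in $t$, so by (C1) the convergence is locally uniform in $t$. Passing to the limit from finite sums, we see that $J^n$ and $Y^n$ are c\`adl\`ag and
\begin{equation}\label{eq:YJ}
Y^n_t=J^n_t+\int_0^tAT_{t-s}J^n_s\D s=J^n_t+\int_0^tAY^n_s\D s.
\end{equation}
Furthermore, $\EE\ip{Y^n_t}u=\int_0^t\EE\ip{T_{t-s}NY^{n-1}_s}u\D s$. The Dyson--Phillips series thus gives $\sum_{n\ge0}\EE\ip{Y_t^n}u=\ip{S_tx}u$.

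\emph{Step 2: summation.} Let $\bar J^n=J^1+\dots+J^n$ and $\bar Y^n=Y^0+\dots+Y^n$, and fix $t_0>0$. Testing with $u\in\Hp$ shows that $\bar J^n_t-N\int_0^t\bar Y_s^{n-1}\D s$ is the compensated integral of $\xi$ with respect to $\cN^1+\dots+\cN^n$. Apply \eqref{eq:BJ} with $r=2$ on $\{\norm\xi\le1\}$ and with $r=1$ on $\{\norm\xi>1\}$. By Step 1, this integral is bounded in $L^1$, uniformly in $n$ and $t\le t_0$. By \eqref{eq:YJ} and monotonicity, $\norm{\bar Y^{n-1}_s}\le C(\norm x+\norm{\bar J^{n-1}_s})$ for $s\le t_0$. Hence
\[
\EE\norm{\bar J^n_t}\le C+C\int_0^t\EE\norm{\bar J^{n-1}_s}\D s,\qquad t\le t_0,
\]
and so $\sup_n\EE\norm{\bar J^n_{t_0}}<\infty$. By (C1) and \eqref{eq:YJ}, $\bar J^n$ and $\bar Y^n$ converge almost surely, locally uniformly, to c\`adl\`ag processes $J$ and $Y$ with $Y_t=x+\int_0^tAY_s\D s+J_t$.

The measure $\cN=\sum_n\cN^n$ has the stated compensator, and the formula for the mean follows from Step 1. Compensating $J$ gives
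\[
Y_t=x+\int_0^tLY_s\D s+\int_0^t\!\!\int\xi\,\tilde\cN(\mathrm ds,\mathrm d\xi),
\]
and variation of constants gives \eqref{eq:Y2}.

\emph{Step 3: the Laplace transform.} Fix $t$ and write $u_s=\psi(t-s,u)$. The real process $\ip{Y_s}{u_s}$, $s\le t$, has finite variation, and
\[
\mathrm d\ip{Y_s}{u_s}=-\ip{Y_s}{\Gamma(u_s)}\D s+\int\ip\xi{u_s}\,\cN(\mathrm ds,\mathrm d\xi).
\]
Consequently
\[
\mathrm d\,\E^{-\ip{Y_s}{u_s}}=\E^{-\ip{Y_{s-}}{u_s}}\int(\E^{-\ip\xi{u_s}}-1)\,\tilde\cN(\mathrm ds,\mathrm d\xi).
\]
So $\E^{-\ip{Y_s}{u_s}}$ is a bounded martingale, which proves \eqref{eq:Y1}.
\end{proof}

Let $q_t(x,\cdot)$ be the law of $Y_t$. By (C4) it is a kernel in $(t,x)$. We write $\EE_x$ to indicate the starting point. Decompose $Y_t=S_tx+U_t+V_t$, where $U_t$ and $V_t$ are the parts of the integral in \eqref{eq:Y2} over $\{\norm\xi\le1\}$ and $\{\norm\xi>1\}$. Then
\[
1\wedge\norm{Y_t}^2\le3(\norm{S_tx}^2+\norm{U_t}^2+\norm{V_t}).
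\]
With $w_0=M[\norm\cdot\wedge\norm\cdot^2]$, \eqref{eq:BJ} and \eqref{eq:Y1} give
\begin{equation}\label{eq:h}
h_t(x)\le3\norm{S_tx}^2+\ip x{v_t},\qquad v_t:=C\int_0^t\big(\norm{S_{t-s}}+\norm{S_{t-s}}^2\big)S_s^*w_0\D s.
\end{equation}
It matters that the last term is \emph{linear} in $x$, since a cone L\'evy measure need not integrate $\norm\xi$ near $0$. In the other direction, put $a=\norm A+1$. Then $\norm{T_t\xi}\ge\E^{-at}\norm\xi$, and so
\begin{equation}\label{eq:lower}
\norm{Y_t}\ge\E^{-at}\norm x\quad\text{almost surely}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Let $c_t=\int_0^tT_sc\D s$. By \eqref{eq:mild} and Fubini's theorem,
\[
\int_0^t\ip c{\psi(s,u)}\D s=\ip{c_t}u+\int_0^t\ip{c_{t-s}}{\Gamma(\psi(s,u))}\D s.
\]
Since $1-\E^{-\ip\xi{\psi(s,u)}}=\int(1-\E^{-\ip yu})\,q_s(\xi,\mathrm dy)$, it follows that
\begin{equation}\label{eq:phi}
\begin{split}
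\phi(t,u)&=\ip{c_t}u+\int(1-\E^{-\ip yu})\,\Lambda_t(\mathrm dy),\\
\Lambda_t&:=\int_0^t\!\!\int q_s(\xi,\cdot)\,\big(m(\mathrm d\xi)+M(c_{t-s},\mathrm d\xi)\big)\D s.
\end{split}
\end{equation}
The measure $\Lambda:=m+M(c_t,\cdot)$ is a cone L\'evy measure, and \eqref{eq:h} gives
\[
\int h_s\D\Lambda\le\Lambda(\norm\xi>1)+3\norm{S_s}^2\int_{\norm\xi\le1}\norm\xi^2\,\Lambda(\mathrm d\xi)+\ip{I_\Lambda}{v_s}.
\]
Hence $\int(1\wedge\norm y^2)\,\Lambda_t(\mathrm dy)<\infty$. As $\phi(t,u)<\infty$, we conclude that $\Lambda_t$ is a cone L\'evy measure. Let $\rho_t$ be the law of $c_t$ plus the corresponding Poisson sum, and define $p_t$ by \eqref{eq:conv}. Then \eqref{eq:affine} holds. Uniqueness, measurability and the Chapman--Kolmogorov equations follow from (C4) and \eqref{eq:flow}.
\end{proof}

\subsection{Invariant measures}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
i) Both $c_t$ and $\Lambda_t$ increase with $t$. Put $\Lambda_\infty=\sup_t\Lambda_t$. If $(c_t)$ is bounded, then $c_t\to\bar c$, and monotone convergence in \eqref{eq:phi} gives
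\begin{equation}\label{eq:Phi}
\Lambda_\infty=\int_0^\infty\!\!\int q_s(\xi,\cdot)\,\tilde m(\mathrm d\xi)\D s,\qquad\Phi(u)=\ip{\bar c}u+\int(1-\E^{-\ip yu})\,\Lambda_\infty(\mathrm dy).
\end{equation}
Since $\ip{c_t}u\le\Phi(u)$, condition \eqref{P} implies that $(c_t)$ is bounded. The integral in \eqref{T} equals $\int(1\wedge\norm y^2)\,\Lambda_\infty(\mathrm dy)$. Therefore \eqref{P} and \eqref{T} together are equivalent to
\begin{equation}\label{eq:star}
(c_t)\text{ is bounded and }\Lambda_\infty\text{ is a cone L\'evy measure}.
\end{equation}

Let $0=t_0<t_1<\dots$ tend to infinity, and take independent Poisson random measures with intensities $\Lambda_{t_n}-\Lambda_{t_{n-1}}$. Let $Z_n$ be $c_{t_n}$ plus the sum of all points of the first $n$ of them. Then $Z_n\sim\rho_{t_n}$, and $(Z_n)$ is increasing. By Lemma~\ref{lem:poisson}, $(Z_n)$ is almost surely bounded if and only if \eqref{eq:star} holds.

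If \eqref{eq:star} holds, then $Z_n$ converges almost surely, and the law $\pi$ of the limit has Laplace transform $\E^{-\Phi}$. As $(t_n)$ was arbitrary, $\rho_t\Rightarrow\pi$. By \eqref{eq:flow} we have $\Phi(u)=\phi(t,u)+\Phi(\psi(t,u))$, so $\pi$ is invariant.

Conversely, let $\pi'$ be invariant. By \eqref{eq:conv}, $\pi'=\rho_t*(\pi'q_t)$. Monotonicity of the norm gives $\mathbb P(\norm{Z_n}>r)\le\pi'(\norm y>r)$ for all $n$ and $r$. Since $\norm{Z_n}$ is increasing, it is almost surely bounded.

ii) Let $\pi'$ be invariant. The identity $\pi'=\rho_{t_n}*(\pi'q_{t_n})$ and the tightness of $(\rho_{t_n})$ imply that $(\pi'q_{t_n})$ is tight. Hence $\pi'=\pi*\nu$ for a limit point $\nu$. For any probability measure $\nu$ we have
\[
(\pi*\nu)p_t=(\pi p_t)*(\nu q_t)=\pi*(\nu q_t).
\]
Laplace transforms do not vanish, so $\pi*\nu$ is invariant if and only if $\nu q_t=\nu$ for all $t$.

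If $h_t(x)\to0$, then $p_t(x,\cdot)\Rightarrow\pi$ by \eqref{eq:conv}. Conversely, (C1) gives
\[
\int\E^{-\norm y^2}p_t(x,\mathrm dy)\le\int\E^{-\norm y^2}\rho_t(\mathrm dy)\int\E^{-\norm y^2}q_t(x,\mathrm dy).
\]
If $p_t(x,\cdot)\Rightarrow\pi$, the last factor must tend to $1$, and then $h_t(x)\to0$.

iii) By \eqref{eq:lower}, $h_s(\xi)=1$ for $s\le a^{-1}\log\norm\xi$. So \eqref{T} implies \eqref{eq:log}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Necessity is Theorem~\ref{thm:crit} iii). Assume \eqref{eq:log}. By \eqref{eq:psi},
\[
F(\psi(s,u))\le C_0\E^{-\delta s}\norm u\,\norm{c+I_m}+\int_{\norm\xi>1}1\wedge\big(C_0\E^{-\delta s}\norm u\norm\xi\big)\,m(\mathrm d\xi).
\]
For $r,\lambda>0$ we have $\int_0^\infty1\wedge(r\E^{-\lambda s})\D s\le\lambda^{-1}(1+\log^+r)$, so \eqref{P} holds.

In \eqref{eq:h} we now have $\norm{v_s}\le C\E^{-\delta s/2}$. Hence
\[
\int_{\norm\xi\le1}h_s\D\tilde m\le C\E^{-2\delta s}+\ip{I_{\tilde m}}{v_s}
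\]
is integrable in $s$. For $\norm\xi>1$ we have $h_s(\xi)\le1\wedge(C\E^{-\delta s/2}\norm\xi^2)$, whose integral in $s$ is at most $C(1+\log\norm\xi)$. The measure $\tilde m$ satisfies \eqref{eq:log}, because $M(\bar c,\cdot)$ has a first moment at infinity. This proves \eqref{T}.

Finally, $h_t(x)\to0$ by \eqref{eq:h}, so $p_t(x,\cdot)\Rightarrow\pi$ for all $x$. Uniqueness follows by dominated convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:W}}

Part iii) was proved in Example~\ref{ex:sharp}. For the next lemma suppose that (a) holds. Put $\bar p=\max(p,1)$ and
\[
w=M\big[\norm\cdot^\alpha\one_{\{\norm\cdot\le1\}}+\norm\cdot^{\bar p}\one_{\{\norm\cdot>1\}}\big],\qquad k_r(t,x)=\int_0^t\E^{-r\delta(t-s)}\ip{S_sx}w\D s.
\]
The function $k_r$ is linear in $x$ and decreasing in $r$. It satisfies
\begin{equation}\label{eq:k}
k_1(t,x)\le Ct\E^{-\delta t}\norm x,\qquad k_r(t,x)\le C_r\E^{-\delta t}\norm x\quad(r>1).
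\end{equation}

\begin{lemma}\label{lem:mom}
Let $\Theta(t)=\sup_{x\in\Hp}(1+\norm x)^{-1}(\EE_x\norm{Y_t}^p)^{1/p}$. Then $\Theta\le C\theta$, and $\Theta=o(\theta)$ if $\alpha>\bar p$. Moreover,
\begin{equation}\label{eq:small}
\EE_x\big[\norm{Y_t}^p\one_{\{\norm{Y_t}>1\}}\big]\le C\big(\E^{-\delta t}\norm x^2+k_1(t,x)\big)\qquad\text{for }\norm x\le1.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The case $p\le2$.} Here $\bar p\le\gamma\le2$. By \eqref{eq:BJ} and \eqref{eq:Y1},
\[
\EE_x\norm{U_t}^\gamma\le Ck_\gamma(t,x),\qquad\EE_x\norm{U_t}^2\le Ck_2(t,x),\qquad\EE_x\norm{V_t}^{\bar p}\le Ck_{\bar p}(t,x).
\]
The bound $\Theta\le C\theta$ follows from \eqref{eq:k} and
\[
\norm{Y_t}_{L^p}\le\norm{S_tx}+\norm{U_t}_{L^\gamma}+\norm{V_t}_{L^{\bar p}}.
\]

If $\alpha>\bar p$, split the jumps at $\norm\xi=\eps\le1$ instead of at $1$. For fixed $\eps$, the large jumps and $S_tx$ contribute at most $C_\eps((1+t)\E^{-\delta t})^{1/\bar p}=o(\theta(t))$ to $\Theta(t)$. The small jumps contribute at most $C\norm{M[\norm\cdot^\alpha\one_{\{\norm\cdot\le\eps\}}]}^{1/\alpha}\theta(t)$, with $C$ independent of $\eps$. Letting $t\to\infty$ and then $\eps\to0$ gives $\Theta=o(\theta)$.

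If $\norm{Y_t}>1$, the largest of $\norm{S_tx}$, $\norm{U_t}$ and $\norm{V_t}$ is at least $\norm{Y_t}/3>1/3$. On this event $\norm{Y_t}^p\le9(\norm{S_tx}^2+\norm{U_t}^2+\norm{V_t}^{\bar p})$, which gives \eqref{eq:small}.

\emph{The case $p>2$.} Both assertions follow from \eqref{eq:k} and the estimate
\begin{equation}\label{eq:ind}
\EE_x\norm{Y_t}^r\le C\big(\E^{-3\delta t/2}(\norm x^2+\norm x^r)+k_{3/2}(t,x)\big),\qquad2\le r\le p.
\end{equation}
To prove it, note that $M[\norm\cdot^r]\le w$ for these $r$. For $r=2$, \eqref{eq:ind} follows from \eqref{eq:BJ}. We proceed by induction over the ranges $2^n<r\le2^{n+1}$, $n\ge1$. Put $z_s=\ip{Y_s}w$. By \eqref{eq:BJ} and Jensen's inequality,
\begin{align*}
\EE_x\norm{U_t+V_t}^r&\le C\,\EE_x\Big(\int_0^t\E^{-2\delta(t-s)}z_s\D s\Big)^{r/2}+Ck_r(t,x)\\
&\le C\int_0^t\E^{-2\delta(t-s)}\EE_xz_s^{r/2}\D s+Ck_r(t,x).
\end{align*}
Let $r'=\max(2,r/2)$. Then $z^{r/2}\le z+z^{r'}$ for $z\ge0$, and so
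\[
\EE_xz_s^{r/2}\le\ip{S_sx}w+C\,\EE_x\norm{Y_s}^{r'}.
\]
The first term contributes $k_2(t,x)$. To the second we apply \eqref{eq:ind} with exponent $r'\le2^n$. We conclude using $\norm x^{r'}\le\norm x^2+\norm x^r$ and the bounds
\[
\int_0^t\E^{-2\delta(t-s)}\E^{-3\delta s/2}\D s\le\tfrac2\delta\E^{-3\delta t/2},\qquad\int_0^t\E^{-2\delta(t-s)}k_{3/2}(s,x)\D s\le\tfrac2\delta k_{3/2}(t,x).\qedhere
\]
\end{proof}

\emph{Proof that} (a) \emph{implies} (c) \emph{and} ii). Condition (a) implies \eqref{eq:log}, so $\pi$ exists. It is the law of $\bar c$ plus a Poisson sum with measure $\Lambda_\infty$. By \eqref{eq:Phi},
\[
\int_{\norm y>1}\norm y^p\,\Lambda_\infty(\mathrm dy)=\int_0^\infty\!\!\int\EE_\xi\big[\norm{Y_s}^p\one_{\{\norm{Y_s}>1\}}\big]\,\tilde m(\mathrm d\xi)\D s.
\]
By Lemma~\ref{lem:mom}, the part $\norm\xi>1$ contributes at most
\[
C\int_0^\infty\theta(s)^p\D s\int_{\norm\xi>1}\norm\xi^p\,\tilde m(\mathrm d\xi)<\infty.
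\]
By \eqref{eq:small} and the linearity of $k_1$, the part $\norm\xi\le1$ contributes at most
\[
C\int_0^\infty\big(\E^{-\delta s}+k_1(s,I_{\tilde m})\big)\D s<\infty.
\]
Lemma~\ref{lem:poisson} gives $\pi\in\cP_p$. It also gives $\rho_t\in\cP_p$, since $\Lambda_t\le\Lambda_\infty$. Hence $p_t(x,\cdot)\in\cP_p$ by \eqref{eq:conv} and Lemma~\ref{lem:mom}.

Now take independent $Z\sim\rho_t$, $Y\sim q_t(x,\cdot)$ and $Y'\sim\pi q_t$. Then $Z+Y\sim p_t(x,\cdot)$ and $Z+Y'\sim\pi$. Therefore
\[
W_p(p_t(x,\cdot),\pi)^p\le\EE\norm{Y-Y'}^p\le2^p\Theta(t)^p\Big((1+\norm x)^p+\int(1+\norm y)^p\,\pi(\mathrm dy)\Big),
\]
and Lemma~\ref{lem:mom} yields ii) and (c). Clearly (c) implies (b).

\emph{Proof that} (b) \emph{implies} (a). By Lemma~\ref{lem:poisson}, \eqref{eq:phi} and \eqref{eq:lower},
\[
\infty>\int_{\norm y>1}\norm y^p\,\Lambda_t(\mathrm dy)\ge t\E^{-apt}\int_{\norm\xi>\E^{at}}\norm\xi^p\,m(\mathrm d\xi).
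\]
This is the condition on $m$. By \eqref{eq:conv} and Lemma~\ref{lem:constr}, the Poisson sum $Y^1_t$ also has a finite $p$-th moment. The same argument then shows that
\[
\int_{\norm\xi>1}\norm\xi^p\,M\Big(\int_0^tT_sx\D s,\mathrm d\xi\Big)<\infty\qquad\text{for all }x\in\Hp.
\]
Put $w_n=M[\norm\cdot^p\one_{\{1<\norm\cdot\le n\}}]$. By (C1), the sequence $\int_0^\tau T_s^*w_n\D s$ is bounded for each $\tau\le t$. For small $\tau$ the operator $\int_0^\tau T_s^*\D s$ is invertible. So $(w_n)$ is bounded, which is the condition on $M$.\qed

\subsection{Proof of Theorem~\ref{thm:nec}}

Let $G_t(u)=\int_0^t\psi(s,u)\D s$, so that $\Phi(u)\ge\sup_t\ip c{G_t(u)}$.

Suppose first that $G_t(u)$ is unbounded in $t$ for some $u\in\Hp$. Let $\mathcal E$ be the union of the closed sets
\[
\mathcal E_n=\{c\in\Hp:\sup\nolimits_t\ip c{G_t(u)}\le n\}.
\]
For any $c\in\Hp$ and $\eps>0$, the point $c+\eps G_t(u)/\norm{G_t(u)}$ lies outside $\mathcal E_n$ when $t$ is large. So $\mathcal E$ is meagre in $\Hp$, and $\mathcal E\ne\Hp$ by Baire's theorem. If $\dim H<\infty$ and $c\ge\eps I$, then $\ip c{G_t(u)}\ge\eps\norm{G_t(u)}$, so $c\notin\mathcal E$. Condition \eqref{P} fails for every $c\notin\mathcal E$, and both parts of the theorem follow.

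From now on assume that $G(u)=\lim_tG_t(u)$ exists for every $u\in\Hp$. We prove i), and we show that this case cannot occur under the hypothesis of ii).

\emph{Step 1: linearization.} By \eqref{eq:psi} and Lemma~\ref{lem:PF}, $s(A)<0$. By \eqref{eq:flow} and \eqref{eq:psi},
\[
G(u)\ge G(\psi(s,u))\ge-(A^*)^{-1}\psi(s,u)\ge0.
\]
Hence $\sup_s\norm{\psi(s,u)}\le\norm A\,\norm{G(u)}$. Dominated convergence and (C1) give
\begin{equation}\label{eq:G0}
\norm{G(\eps u)}\to0\quad\text{as }\eps\downarrow0.
\end{equation}
For $\eta>0$ define $K_\eta^*u=M[\ip\cdot u(1-\E^{-\eta\norm\cdot})]$ on $\Hp$, and put $L_\eta=L-K_\eta$. Both $K_\eta$ and $L_\eta-A$ are positive. Hence $T_ty\le\E^{tL_\eta}y\le S_ty$ for $y\in\Hp$. Moreover,
\[
0\le K_\eta^*u\le\norm u\,M[\norm\cdot(1-\E^{-\eta\norm\cdot})],\qquad u\in\Hp.
\]
So $K_\eta$ is compact by (C3), and $\norm{K_\eta}\to0$ as $\eta\downarrow0$.

Since $1-\E^{-z}\ge z\E^{-z}$, we have $R(v)\ge L_\eta^*v$ whenever $\norm v\le\eta$. Consequently, for each $u\in\Hp$, each $\eta>0$ and all sufficiently small $\eps>0$,
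\begin{equation}\label{eq:lin}
\psi(t,\eps u)\ge\eps\,\E^{tL_\eta^*}u,\qquad t\ge0.
\end{equation}
By Lemma~\ref{lem:PF} i), $s(L_\eta)<0$ for every $\eta>0$. Since $L-L_1$ is compact and $s(L_1)<0\le s(L)$, Lemma~\ref{lem:PF} ii) gives $\liminf_{\eta\downarrow0}s(L_\eta)\ge s(L)$. Thus $s(L)=0$ and $s(L_\eta)\to0$.

\emph{Step 2: proof of} i). Choose $\eta_n$ such that $s(L_{\eta_n})>\max(s(L_1),-n^{-2})$. As $L_{\eta_n}-L_1$ is compact, Lemma~\ref{lem:PF} ii) provides a unit eigenvector $u_n\in\Hp$ of $L_{\eta_n}^*$ with eigenvalue $s(L_{\eta_n})$. By \eqref{eq:lin} there is $\eps_n\in(0,2^{-n}]$ with
\[
\psi(t,\eps_nu_n)\ge\eps_n\E^{-t/n^2}u_n,\qquad t\ge0.
\]
Put
\[
u=\sum_n\eps_nu_n,\qquad\xi_n=\eps_n^{-2}u_n,\qquad m=\sum_n\frac{\delta_{\xi_n}}{n^2\log(1/\eps_n)}.
\]
Then $m$ is finite and $\int\log\norm\xi\,m(\mathrm d\xi)=\sum_n2n^{-2}<\infty$. For $t\le n^2\log(1/\eps_n)$ we have $\ip{\xi_n}{\psi(t,u)}\ge1$. So every atom of $m$ contributes at least $1-\E^{-1}$ to $\Phi(u)$, and \eqref{P} fails.

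\emph{Step 3: proof of} ii). By Lemma~\ref{lem:PF} ii) there is $x_0\in\Ho$ with $Lx_0=0$. Let $\sP$ be the orthogonal projection onto the closure of the range of $x_0$, and let $\cH_0=\sP\cH\sP$. Choose $z\in\Hp$ with kernel $\sP H$. For $y\in\Hp$ we have
\[
y\in\cH_0\iff\ip yz=0,\qquad\sP y\sP=0\iff\ip{x_0}y=0.
\]
Since $\ip{x_0}{S_t^*z}=\ip{x_0}z=0$, we get $\ip{S_ty}z=0$ for all $y\in\cH_0\cap\Hp$. So $S_t$ leaves $\cH_0$ invariant. By domination, so do $\E^{tL_1}$ and $T_t$, and hence also $L$, $L_1$, $A$ and $N$. In particular $\int\ip\xi z\,M(x_0,\mathrm d\xi)=\ip{Nx_0}z=0$. Thus $M(x_0,\cdot)$ is concentrated on $\cH_0$.

Restriction does not increase growth bounds, and $x_0\in\cH_0$. So on $\cH_0$ the operator $L$ has spectral bound $0$, while $L_1$ has a negative one. Apply Lemma~\ref{lem:PF} ii) with $\sP H$ in place of $H$. It gives a nonzero $u_0\in\cH_0\cap\Hp$ with $\ip{S_ty}{u_0}=\ip y{u_0}$ for all $y\in\cH_0$. Note that $a_0:=\ip{x_0}{u_0}>0$.

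Let $g(t)=\ip{x_0}{\psi(t,\eps u_0)}$. By \eqref{eq:psi}, $\ip\xi{\psi(t,\eps u_0)}\le\eps\ip\xi{u_0}$ for $M(x_0,\cdot)$-almost all $\xi$. Using $Lx_0=0$ and $1-\E^{-r}\ge r-r^2/2$ for $r\ge0$, we find
\[
g'(t)\ge-\frac{\eps^2}2\int\ip\xi{u_0}^2\,M(x_0,\mathrm d\xi)\ge-C\eps^2,
\]
where $C$ is finite by the second moment hypothesis. Hence
\[
\ip{x_0}{G(\eps u_0)}\ge\int_0^\infty(\eps a_0-C\eps^2t)^+\D t=\frac{a_0^2}{2C}\qquad\text{for every }\eps>0.
\]
This contradicts \eqref{eq:G0}.\qed

\appendix
\section{Poisson sums and positive semigroups}\label{app:A}

\begin{lemma}\label{lem:poisson}
Let $(y_i)$ be the points of a Poisson random measure on $\Ho$ whose intensity $\Lambda$ is a countable sum of finite measures. The finite partial sums of $\sum_iy_i$ are almost surely bounded if and only if $\Lambda$ is a cone L\'evy measure. In that case the sum converges to a variable $Z$ with
\[
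\EE\,\E^{-\ip Zu}=\exp\Big(-\int(1-\E^{-\ip yu})\,\Lambda(\mathrm dy)\Big),\qquad u\in\Hp.
\]
For $p>0$, $\EE\norm Z^p<\infty$ if and only if $\int_{\norm y>1}\norm y^p\,\Lambda(\mathrm dy)<\infty$.
\end{lemma}

\begin{proof}
For measurable $f\ge0$ we have $\EE\,\E^{-\sum f(y_i)}=\exp(-\int(1-\E^{-f})\D\Lambda)$, and $\sum f(y_i)<\infty$ almost surely if and only if $\int(1\wedge f)\D\Lambda<\infty$; see \cite{LP18}. If the partial sums are bounded, then $\sum\norm{y_i}^2<\infty$ by (C1), and $\sum\ip{y_i}u<\infty$ for $u\in\Hp$. So $\Lambda$ is a cone L\'evy measure.

Conversely, let $\Lambda$ be a cone L\'evy measure. The sum over $\eps<\norm{y_i}\le1$ has mean at most $I_\Lambda$. By \eqref{eq:BJ}, all its moments are bounded uniformly in $\eps$. By (C1) it converges as $\eps\downarrow0$, and the limit has all moments.

The points of norm greater than $1$ form a compound Poisson sum. Given that there are $n\ge1$ of them, the $p$-th power of the norm of this sum lies between $\norm{y_1}^p$ and $n^p\sum_{i\le n}\norm{y_i}^p$. This proves the last claim.
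\end{proof}

The next lemma is standard Perron--Frobenius theory. We include a proof because $\Hp$ is not a lattice cone. It also holds for $\dim H=1$.

\begin{lemma}\label{lem:PF}
Let $L$ be any bounded operator on $\cH$ such that $\E^{tL}$ is positive for all $t\ge0$.
\begin{enumerate}
\item The following are equivalent: $s(L)<0$; the operator $L$ is invertible and $-L^{-1}$ is positive; the integral $\int_0^\infty\E^{tL}x\D t$ converges for all $x\in\Hp$.
\item Suppose that $L-L'$ is compact for some bounded $L'$ with $s(L')<s(L)$. Then $L$ and $L^*$ have eigenvectors in $\Hp$ with eigenvalue $s(L)$. If $L_n\to L$ in norm, then $\liminf_ns(L_n)\ge s(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) If $s(L)<0$, then $-L^{-1}=\int_0^\infty\E^{tL}\D t$ is positive. If $-L^{-1}$ is positive, then
\[
\int_0^t\E^{sL}x\D s=(I-\E^{tL})(-L^{-1}x)\le-L^{-1}x,\qquad x\in\Hp,
\]
so the integral converges by (C1). If it converges for all $x\in\Hp$, then (C2) gives $\int_0^\infty|\ip{\E^{tL}x}u|\D t\le C\norm x\norm u$ for all $x,u\in\cH$. The weak Laplace transform of $\E^{tL}$ is therefore a bounded holomorphic function on $\{\Re\lambda>0\}$. It inverts $\lambda-L$ for large $\Re\lambda$, and hence on the whole half-plane. A bounded resolvent there forces $s(L)<0$.

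ii) We may assume that $s(L)=0$. The resolvent $(\lambda-L)^{-1}$ is positive for $\lambda>0$, so $0\in\sigma(L)$ by i). The analytic Fredholm theorem \cite[Theorem VI.14]{RS80}, applied to $(\lambda-L')^{-1}(L-L')$, shows that the resolvent of $L$ is meromorphic on $\{\Re\lambda>s(L')\}$. So $0$ is a pole, say of order $k$. The operator $Q=\lim_{\lambda\downarrow0}\lambda^k(\lambda-L)^{-1}$ is nonzero and positive, and $LQ=QL=0$. Nonzero elements of $Q(\Hp)$ and $Q^*(\Hp)$ are the required eigenvectors.

Finally, the Riesz projection for a small circle around $0$ depends continuously on the operator. So for large $n$ the operator $L_n$ has spectrum inside that circle.
\end{proof}

\section{Weak integrability of the small jumps}\label{app:B}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
The function $\beta$ is increasing and additive in each argument, and it is finite on orthogonal pairs by \eqref{eq:adm}. We show that it is finite everywhere.

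Let $\mathcal Q$ consist of the four orthogonal projections of $\mathbb R^2$ onto the lines spanned by $(1,0)$, $(0,1)$ and $(1,\pm1)$. For positive semidefinite $2\times2$ matrices $\kappa$ and $\zeta$, direct computation gives
\begin{equation}\label{eq:22}
\begin{split}
\sum_{Q\in\mathcal Q}\Tr(Q\kappa)\Tr((I-Q)\zeta)&=\tfrac12\Tr\kappa\Tr\zeta+\kappa_{11}\zeta_{22}+\kappa_{22}\zeta_{11}-2\kappa_{12}\zeta_{12}\\
&\ge\tfrac12\Tr\kappa\Tr\zeta.
\end{split}
\end{equation}
Identify a closed subspace of $H$ with $K\oplus K$, and let $x',u'$ be positive Hilbert--Schmidt operators on $K$. For a symmetric $2\times2$ matrix $Q$, write $[x',Q]\in\cH$ for the block operator $(Q_{kl}x')_{k,l}$. Then $\ip{[x',Q]}{[u',I-Q]}=0$ for $Q\in\mathcal Q$.

Let $\nu=M([x',I],\cdot)$. By linearity and the Radon--Nikodym theorem, there are positive semidefinite matrices $\kappa(\xi)$ and $\zeta(\xi)$ such that, for all $Q\ge0$,
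\[
M([x',Q],\mathrm d\xi)=\Tr(Q\kappa(\xi))\,\nu(\mathrm d\xi),\qquad\ip\xi{[u',Q]}=\Tr(Q\zeta(\xi)).
\]
Integrating \eqref{eq:22} over $\{\norm\xi\le1\}$ gives
\begin{equation}\label{eq:dbl}
\beta([x',I],[u',I])\le2\sum_{Q\in\mathcal Q}\beta([x',Q],[u',I-Q])<\infty.
\end{equation}
If $\dim H=\infty$, write $H=K\oplus K$. Every $x\in\Hp$ then satisfies $x\le2[x_{11}+x_{22},I]$, so $\beta$ is finite. If $2\le\dim H<\infty$, let $f_k$ be the projections onto the vectors of an orthonormal basis. Then $\beta(f_k,f_l)<\infty$ by \eqref{eq:adm} if $k\ne l$, and by \eqref{eq:dbl} with $K=\mathbb R$ if $k=l$. Hence $\beta(I,I)<\infty$, and again $\beta$ is finite.

Since $\int\norm\xi^2M(x,\mathrm d\xi)=\ip x{\mu(\Ho)}<\infty$, the kernel $M$ satisfies Definition~\ref{def:par} iv). By (C2), $A$ is a bounded operator. By \eqref{eq:adm}, $\ip{Ax}u\ge0$ for orthogonal $x,u\in\Hp$. This implies that $T_t$ is positive, see \cite{LV98}. Indeed, for $y_t=T_tx$ with $x\in\Hp$,
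\[
\frac{\mathrm d}{\mathrm dt}\tfrac12\norm{y_t^-}^2=-\ip{y_t^-}{Ay_t}\le\norm A\,\norm{y_t^-}^2,
\]
so $y_t^-=0$. Moving the compensators of the small jumps into the drifts turns the functions $F$ and $R$ of \cite{CKK22} into ours. The kernels then agree by (C4). Also
\[
L^*u=B^*u+M[\ip\cdot u\one_{\{\norm\cdot>1\}}],\qquad u\in\Hp,
\]
which is the definition of $\hat B$.

Conversely, given a parameter set with finite second moments, put $b=c+I_m$, $\mu(\Delta)=M[\norm\cdot^2\one_\Delta]$ and $\ip{Bx}u=\ip{Ax}u+\beta(x,u)$. Differentiating $\ip{T_tx}u\ge0$ at $t=0$, for orthogonal $x,u\in\Hp$, gives \eqref{eq:adm}.
\end{proof}

\end{document}
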